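\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Optimal Unitary Dynamics on Bosonic Fock Spaces]{Optimal Unitary Dynamics on Bosonic Fock Spaces for Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
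\newcommand{\fL}{\mathfrak{L}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\begin{abstract}
Finster and Kamran rewrote the nonlinear dynamics of a causal variational principle as a formal, linear and norm-preserving evolution on $\Fock^*\otimes\Fock$, and approximated it by a unitary evolution on the bosonic Fock space~$\Fock$. We realize the linear evolution as an operator and show that it is bounded in the trace norm only if the scattering map is affine. We then compute the least possible error of a unitary approximation in the mean-field limit. For a symplectic $C^1$-map in any dimension, the optimal fidelity is the infimum of $\det(1+B^*B)^{-1/2}$, where $B$ is the antilinear part of the derivative. This value is attained by unitary operators, and no linear contraction of the trace class exceeds it. In infinite dimensions the fidelity is tested on finite-dimensional compact sets. This restriction can be dropped for polynomial Hamiltonians, but not for general smooth maps. In finite dimensions the error vanishes for coherent states adapted to almost-complex structures precisely when these structures are preserved, whether or not they are integrable.
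\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper determines how much of the nonlinear dynamics of a causal variational principle can be captured by a unitary evolution on a bosonic Fock space. A \emph{causal variational principle} asks for measures~$\rho$ on a manifold which are critical, at fixed total volume, for the action
\[ \mathcal{S}(\rho)=\iint \mathcal{L}(x,y)\,d\rho(x)\,d\rho(y) \]
(see~\cite{continuum,cfs}). Finster and Kamran~\cite{FK} used conserved surface layer integrals to turn the linearized solutions into a complex Hilbert space~$\h$. The interaction is then encoded in a nonlinear \emph{scattering map}~$\Phi$ on~$\h$, which preserves the symplectic form but in general not the complex structure. A \emph{quantum evolution}, in contrast, acts linearly on the density operators of the Fock space~$\Fock$ over~$\h$. The two notions are linked by the equation
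\beq \label{Ldef}
\fL\,P_z=P_{\Phi(z)}\,,
\eeq
where~$P_z$ is the projection onto the coherent state centered at~$z$. The main theorem of~\cite{FK} provides a linear solution~$\fL$ of~\eqref{Ldef} as a formal power series on $\Fock^*\otimes\Fock$. It is norm-preserving in the sense that the trace of coherent states is conserved (see~\cite[Theorems~7.10 and~7.11]{FK}). Moreover, a unitary \emph{holomorphic approximation} of~$\fL$ is introduced, and its error is written as a Dyson series, which is not estimated (see~\cite[Section~8]{FK}). This leaves open in which sense~$\fL$ is an operator, when it is unitary, and how accurate a unitary approximation can be. We answer these three questions.

First, $\fL$ exists as a densely defined operator which preserves the trace on its whole domain. This holds for every Borel map~$\Phi$, and also for every formal power series, convergent or not (Theorem~\ref{thmexist}). Second, $\fL$ is bounded in the trace norm only if~$\Phi$ is affine, and no choice of the flux factor of~\cite{FK} changes this (Theorem~\ref{thmrigid}). This leads to exact criteria for positivity and unitarity (Theorem~\ref{thmcriteria}). In particular, an exact unitary solution of~\eqref{Ldef} never exists for a nonlinear dynamics.

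Our main result (Theorem~\ref{thmmain}) concerns the third question. We rescale the Lagrangian by~$\lambda^{-2}$ and measure the accuracy of an evolution by its fidelity with the right side of~\eqref{Ldef}. Let~$B(z)$ be the antilinear part of~$D\Phi(z)$. As $\lambda\to0$, the best fidelity that can be guaranteed on a domain~$U$ is
\beq \label{intro}
\inf_{z\in U}\,\det\big(1+B(z)^*B(z)\big)^{-\frac12}\,.
\eeq
This value is attained by unitary operators. It cannot be exceeded by any linear map of norm at most one on the trace class, positive or not. We assume only that~$\Phi$ is injective and~$C^1$ with symplectic derivative. If $\dim\h=\infty$, the fidelity is tested on compact subsets of finite-dimensional subspaces. This restriction is unnecessary for polynomial Hamiltonians (Theorem~\ref{thmhepp}), but necessary for general smooth maps (Proposition~\ref{prpcounter}).

There are two consequences for the constructions in~\cite{FK}. In finite dimensions, a preserved almost-complex structure suffices for an asymptotically exact unitary dynamics, so that no holomorphic connection is needed (Corollary~\ref{corJ}). Furthermore, the Hamiltonian of the holomorphic approximation, taken with a real flux term, carries a factor~$m/2$ in front of the interaction of degree~$m$. With this factor the fidelity tends to zero at generic initial data and short times (Proposition~\ref{prphol}), whereas without it the approximation is optimal.

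The sections are arranged as follows. Section~\ref{secprelim} fixes the setting and collects facts on symplectic operators. Section~\ref{seclin} treats the linear evolution~$\fL$. In Section~\ref{secopt} we prove the upper bound~\eqref{intro} and construct the unitary operators attaining it. Section~\ref{sechol} makes the comparison with the holomorphic approximation. Appendix~\ref{appcounter} contains the counterexample in infinite dimensions.

Two remarks conclude this introduction. The first concerns scope. We take the scattering map as given, and we do not prove that the perturbation series of a particular causal variational principle converges. The formula~\eqref{intro} is asymptotic. At fixed~$\lambda$ we show only that the error cannot be made arbitrarily small (Corollary~\ref{corfixed}). Quantum states of causal fermion systems were later constructed in~\cite{fermionic}, and unitary Fock space dynamics is derived in~\cite{holo,nonabelian} in limiting cases with stochastic background fields and dephasing. That is a different mechanism, to which our bounds do not refer.

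The second remark concerns related methods. Boundedness is known to force affine symbols for composition operators on the holomorphic Fock space~\cite{CMS} and on Gaussian reproducing kernel Hilbert spaces~\cite{IIS}. In finitely many modes, an affine normal form is also known for maps which send all Gaussian states to Gaussian states~\cite{DMGH}. Theorem~\ref{thmrigid} is a trace norm counterpart, in any dimension and with arbitrary weights. The determinant in~\eqref{intro} is familiar from the quantization of symplectic maps~\cite{shale,daubechies,zelditch}. Our unitary operators adapt the coherent state constructions of~\cite{daubechies,HK,zelditch} to $C^1$-maps in arbitrary dimension, and Section~\ref{sechol} uses Hepp's method~\cite{hepp} (see~\cite{AN,AMZ} for infinite dimensions). What appears to be new is that this determinant is the optimum over all linear evolutions. The closest result we know is the optimal amplification of coherent states by completely positive maps~\cite{CX}, from which we borrow the averaging over Gaussian ensembles.

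\section{Preliminaries} \label{secprelim}
\subsection{Weyl Operators and Coherent States}
Let $(\h,\la.|.\ra)$ be a separable complex Hilbert space, the scalar product being antilinear in its first argument, and set $\sigma(u,v)=\im\la u|v\ra$. We denote the bosonic Fock space by $\Fock=\Fock(\h)$, the vacuum by~$\Omega$, the number operator by~$N$, and the second quantization of a linear contraction~$\iota$ by~$\Gamma(\iota)$. The Weyl operators $W(u)=\exp(a^\dagger(u)-a(u))$ are strongly continuous in~$u$, act irreducibly, and satisfy
\beq \label{weyl}
W(u+v)=e^{i\sigma(u,v)}\,W(u)\,W(v)\,,\qquad \la\Omega|W(u)\Omega\ra=e^{-\|u\|^2/2}\,.
\eeq
Set $\Upsilon(z)=\sum_n z^{\otimes n}/\sqrt{n!}$ and $\Omega_z=W(z)\Omega=e^{-\|z\|^2/2}\,\Upsilon(z)$. The projections $P_z=|\Omega_z\ra\la\Omega_z|$ satisfy
\beq \label{char}
\tr\big(W(\xi)P_z\big)=e^{2i\sigma(z,\xi)-\|\xi\|^2/2}\,,\qquad \|P_z-P_w\|\le\|z-w\|\,.
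\eeq
We write $(\T,\|.\|_1)$ for the trace class of~$\Fock$. It completes the algebraic tensor product $\Fock^*\otimes\Fock$, and the quantity called the norm in~\cite[Theorem~7.11]{FK} is the trace.

Along a line $z_t=z_0+tu$, the map $t\mapsto P_{z_t}$ extends from real~$t$ to the entire $\T$-valued function
\beq \label{Pt}
P(t)=e^{-\la z_{\bar t}|z_t\ra}\,|\Upsilon(z_t)\ra\la\Upsilon(z_{\bar t})|\,,\qquad \|P(t)\|_1=e^{2(\im t)^2\|u\|^2}\,.
\eeq
If a bounded operator~$A$ satisfies $\tr(AP_z)=0$ on a nonempty open set, it therefore does so for all~$z$, and $A=0$ by polarization. Thus the~$P_z$ with~$z$ in such a set span a dense subspace of~$\T$.

\subsection{The Scattering Map}
In~\cite{FK}, the map~$\Phi$ sends the holomorphic component of an incoming jet to that of the outgoing jet. The operator~$\fL$ constructed there maps $|\Upsilon(z)\ra\la\Upsilon(z)|$ to $|\Upsilon(\Phi(z))\ra\la\Upsilon(\Phi(z))|$ times the exponential of the inner flux. The nonlinear conservation law identifies this factor with $\exp(\|z\|^2-\|\Phi(z)\|^2)$, which gives~\eqref{Ldef}.

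We consider two settings. In the \emph{non-perturbative setting}, $\Phi:U\to\h$ is a map on a nonempty open set $U\subset\h$. In the \emph{formal setting}, $\Phi(z)=\sum_{p\ge1}\Phi^{(p)}(z,\ldots,z)$ is a formal series of symmetric real-multilinear maps from a dense complex subspace~$\h_0$ to~$\h$, which need not be bounded. The conservation of the symplectic form (see~\cite[Corollary~6.1]{FK}) motivates the following notion.

\begin{Def}
Let $\Sp(\h)$ be the group of bounded, bijective, real-linear operators on~$\h$ which preserve~$\sigma$. A map $\Phi:U\to\h$ is \textbf{symplectic} if it is injective and continuously Fr\'echet differentiable over~$\R$, with $D\Phi(z)\in\Sp(\h)$ for all $z\in U$.
\end{Def}

\subsection{A Determinant for Symplectic Operators}
Let $R\in\Sp(\h)$, and let~$B$ be its antilinear part. Adjoints of real-linear operators refer to $\re\la.|.\ra$. The operator~$B^*B$ is complex-linear, and we set
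\[ \D(R)=\det\nolimits_\C(1+B^*B)^{-\frac12}\in[0,1]\,, \]
with $\D(R)=0$ if~$B$ is not Hilbert--Schmidt. The following facts are in essence contained in~\cite{shale}. We prove them in the form needed here.

The positive operator~$R^*R$ is symplectic, so multiplication by~$i$ conjugates it to its inverse. Hence $Y=\frac12\log(R^*R)$ is antilinear, its spectrum is symmetric about zero, and
\beq \label{polar}
R=V_0\,e^Y\,,\qquad B=V_0\sinh Y\,,\qquad V_0\text{ unitary}\,.
\eeq
For $r=(r_1,\ldots,r_n)$, let~$R_r$ act on the $j$-th coordinate of~$\C^n$ by $x+iy\mapsto e^{r_j}x+ie^{-r_j}y$.

\begin{Lemma} \label{lemmanormal}
Let $\D(R)<c\le1$. There are $r_1,\ldots,r_n>0$ with $\prod_j(\cosh r_j)^{-1}<c$ such that for every $\varepsilon>0$ there are complex-linear isometries $\iota,\iota':\C^n\to\h$ with $\|R\iota-\iota'R_r\|\le\varepsilon$.
\end{Lemma}
\begin{proof}
Multiplication by~$i$ exchanges the positive and negative spectral subspaces of~$Y$. Therefore real-orthonormal vectors in the positive subspace are complex-orthonormal. If~$Y$ is compact, then $\D(R)$ is the product of the numbers $(\cosh r_j)^{-1}$ over its positive eigenvalues~$r_j$, and we take finitely many eigenvectors~$e_j$. Otherwise the essential spectrum contains a point $r_*>0$. We then choose $r_j=r_*$, $n$ large, and orthonormal vectors~$e_j$ in the spectral subspace of a small interval around~$r_*$. In both cases we set $\iota u=\sum_j u_je_j$ and $\iota'=V_0\iota$.
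\end{proof}

For a complex subspace $E\subset\h$ of dimension $n<\infty$ we introduce
\begin{align}
\Pi_E(R)&=\pi^{-n}\int_E e^{-\|u\|^2/2}\,W(Ru)\,du\,, \label{Pi}\\
\D_E(R)&=\la\Omega|\Pi_E(R)\,\Omega\ra=\pi^{-n}\int_E e^{-(\|u\|^2+\|Ru\|^2)/2}\,du>0\,. \notag
\end{align}
The operators~$W(Ru)$ satisfy the Weyl relations over~$E$. By von Neumann's computation~\cite{vN}, $\Pi=\Pi_E(R)$ is therefore an orthogonal projection, and
\beq \label{vN}
\Pi\,W(Ru)\,\Pi=e^{-\|u\|^2/2}\,\Pi\qquad\text{for all }u\in E\,.
\eeq

\begin{Lemma} \label{lemmadet}
We have $\inf_E\D_E(R)=\D(R)$. If a unit vector $\phi\in\Fock$ satisfies $\la\phi|W(Ru)\phi\ra=e^{-\|u\|^2/2}$ for all $u\in\h$, then $|\la\Omega|\phi\ra|^2=\D(R)$.
\end{Lemma}
\begin{proof}
For $E\subset E'$ we have $\Pi_{E'}=\Pi_E\,\Pi_{E'\ominus E}\le\Pi_E$. Moreover, $\D_E$ depends continuously on an orthonormal basis of~$E$, and a Gaussian integration gives $\D_{\C^n}(R_r)=\prod_j(\cosh r_j)^{-1}$. Thus $\inf_E\D_E\le\D$ by Lemma~\ref{lemmanormal}. If $\D>0$, then~$\h$ has a complex orthonormal basis~$(e_j)$ with $Ye_j=r_je_j$ and $r_j\ge0$. The span~$E_k$ of the first~$k$ vectors satisfies $\D_{E_k}\ge\D$, and every~$E$ is a limit of subspaces of the~$E_k$. Hence $\D_E\ge\D$.

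The vector~$\phi$ satisfies $\la\phi|\Pi_E\phi\ra=1$, so $\Pi_E\phi=\phi$. By~\eqref{vN}, $\Pi_E$ agrees with $|\phi\ra\la\phi|$ on the vectors $W(Ru)\phi$ with $u\in E$. By irreducibility, the decreasing net~$\Pi_E$ converges strongly to $|\phi\ra\la\phi|$, which gives the second claim.
\end{proof}

\section{The Linear Dynamics beyond Perturbation Theory} \label{seclin}
\subsection{Construction of the Linear Evolution}
For a complex Borel measure~$\nu$ on~$\h$ we set $T_\nu=\int P_z\,d\nu(z)$. In the formal setting, we let~$\T_0$ be the span of the operators $|\psi\ra\la\psi'|$, where~$\psi$ and~$\psi'$ are of the form $a^\dagger(u_1)\cdots a^\dagger(u_p)\Omega$ with $u_j\in\h_0$.

\begin{Thm} \label{thmexist} \textbf{(existence of the linear evolution)}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]
\item If $\Phi:U\to\h$ is Borel, then $\fL\,T_\nu=T_{\Phi_*\nu}$, for measures~$\nu$ on~$U$, defines a linear operator on a dense subspace of~$\T$. It preserves the trace and maps mixtures of coherent states to such mixtures. If~$\Phi$ is injective, it is an isometry for the norm $T_\nu\mapsto|\nu|(\h)$.
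\item In the formal setting there is a unique linear map $\fL:\T_0\to\T$ which satisfies~\eqref{Ldef} as an identity of formal power series on every finite-dimensional subspace of~$\h_0$. It preserves traces and adjoints.
\end{enumerate}
\end{Thm}
\begin{proof}
By~\eqref{char}, the operator~$T_\nu$ determines the Fourier transform of~$\nu$, and hence~$\nu$. So~$\fL$ is well-defined. Its domain is dense, as noted after~\eqref{Pt}. The remaining claims in~(i) are properties of push-forward measures.

For~(ii), let $E\subset\h_0$ be a complex subspace with coordinates $z_1,\ldots,z_n$. The Taylor coefficients of $e^{\|z\|^2}P_z=|\Upsilon(z)\ra\la\Upsilon(z)|$ in the variables $z_j,\bar z_j$ form a basis of the part of~$\T_0$ built from~$E$. We must map them to the corresponding coefficients of $e^{\|z\|^2}P_{\Phi(z)}$. These are finite sums of rank-one operators, because~$\Phi$ has no constant term. By uniqueness, the definitions for different~$E$ are compatible. Both series are self-adjoint and have trace~$e^{\|z\|^2}$.
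\end{proof}

\subsection{Conditions for Boundedness, Positivity and Unitarity}
An evolution of arbitrary quantum states must be bounded on~$\T$. The next theorem shows how restrictive this is. We allow an arbitrary weight~$m$, so that the conclusion does not depend on how the inner flux is chosen.

\begin{Thm} \label{thmrigid} \textbf{(rigidity)}
Let~$U$ be connected, and let $\Phi:U\to\h$ and $m:U\to\C\setminus\{0\}$ be any maps. If a bounded operator~$\Lambda$ on~$\T$ satisfies
\[ \Lambda P_z=m(z)\,P_{\Phi(z)}\qquad\text{for all }z\in U\,, \]
then $\Phi(z)=Rz+b$ with $b\in\h$ and a real-linear contraction~$R$. In the formal setting, if~$\fL$ is bounded in the trace norm, then $\Phi^{(p)}=0$ for all $p\ge2$.
\end{Thm}
\begin{proof}
Fix $z_0\in U$, $u\in\h$ and a unit vector~$e$, and set $\varphi(t)=\re\la e|\Phi(z_0+tu)\ra$ for small real~$t$. For $s\in\R$, the function
\[ f_s(t)=e^{s^2/2}\,\tr\big(W(ise)\,\Lambda P(t)\big) \]
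is entire. By~\eqref{char} and~\eqref{Pt}, we have $f_0(0)=m(z_0)\ne0$ and
\begin{align}
f_s(t)&=f_0(t)\,e^{2is\varphi(t)}&&\text{for small real }t\,,\label{fs}\\
|f_s(t)|&\le\|\Lambda\|\,e^{s^2/2+2(\im t)^2\|u\|^2}&&\text{for all }t\in\C\,.\label{fsbound}
\end{align}
In the formal setting we take $z_0=0$, $u\in\h_0$ and for~$\Lambda$ the bounded extension of~$\fL$. Then~\eqref{fs} holds as an identity of formal series, and the following argument applies without change.

By~\eqref{fs}, the meromorphic functions $g_s=f_s/f_0$ satisfy $g_sg_{s'}=g_{s+s'}$. Since $f_0\,g_s^k=f_{ks}$ is entire for every $k\in\Z$, the function~$g_s$ has neither zeros nor poles. Its logarithmic derivative is additive in~$s$. At points where $f_0\ne0$ it is also continuous in~$s$, and hence linear in~$s$. Comparing with~\eqref{fs}, we see that~$\varphi$ extends to an entire function $\sum_k\varphi_kt^k$ with real coefficients, and that~\eqref{fs} holds on all of~$\C$. Choosing $s=-2\im\varphi(t)$ in~\eqref{fsbound} gives
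\[ 2\,(\im\varphi(t))^2+\log|f_0(t)|\le2\,(\im t)^2\|u\|^2+\log\|\Lambda\|\,. \]
We average over the circle $|t|=\varrho$ and use that $\log|f_0|$ is subharmonic. This yields
\[ \sum_{k\ge1}\varphi_k^2\,\varrho^{2k}\le\varrho^2\|u\|^2+\log\frac{\|\Lambda\|}{|m(z_0)|}\qquad\text{for all }\varrho>0\,. \]
Hence $\varphi_k=0$ for $k\ge2$, and $|\varphi_1|\le\|u\|$. This settles the formal setting. In the non-perturbative setting, it shows that~$\Phi$ is affine and $1$-Lipschitz along every segment in~$U$, and thus on every ball in~$U$. Connectedness concludes the proof.
\end{proof}

\begin{Thm} \label{thmcriteria} \textbf{(positivity and unitarity)}
Let~$U$ be connected.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]
\item Equation~\eqref{Ldef} has a bounded positive solution on~$\T$ if and only if $\Phi(z)=Rz+b$ with a contraction~$R$ which is complex-linear or antilinear.
\item If~$\Phi$ is symplectic, then~\eqref{Ldef} has a bounded solution if and only if $\Phi(z)=Rz+b$ with~$R$ unitary. In this case~$\fL$ is conjugation by the unitary operator $W(b)\Gamma(R)$.
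\item In the formal setting, suppose that $\Phi^{(p)}\ne0$ for some $p\ge2$. Then for every $C>0$ there are a finite-particle unit vector~$\psi$ and an orthogonal projection~$Q$ with $\tr\big(Q\,\fL(|\psi\ra\la\psi|)\big)<-C$.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) Let~$\fL$ be bounded and positive. By Theorem~\ref{thmrigid} and conjugation with~$W(b)$, we may assume that $\Phi=R$. By analyticity, \eqref{Ldef} then holds on all of~$\h$. For a unit vector~$e$, the operator $S=\fL^*\big(1-\Gamma(1-|e\ra\la e|)\big)$ is positive and satisfies
\[ \la\Omega_z|S\,\Omega_z\ra=1-e^{-|\la e|Rz\ra|^2}\,. \]
Setting $z=0$ shows that $S\Omega=0$. Comparing terms of second order gives $|\la e|Rz\ra|^2=\la z|Sz\ra$, where~$z$ is regarded as a one-particle vector. Thus $|\la e|Rz\ra|$ is invariant under $z\mapsto e^{i\theta}z$. Writing $R=A+B$ with~$A$ linear and~$B$ antilinear, this means that $\la e|Az\ra\la e|Bz\ra=0$ for all~$e$ and~$z$. Both factors are polynomials, so $A=0$ or $B=0$.

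Conversely, if~$R$ is a complex-linear contraction, we second-quantize the isometry $z\mapsto Rz\oplus(1-R^*R)^{1/2}z$ and trace out the second factor. The resulting \emph{attenuator} is positive, preserves the trace and maps~$P_z$ to~$P_{Rz}$. An antilinear contraction is obtained by composing an attenuator with a transposition.

(ii) By~\eqref{polar}, a contraction in~$\Sp(\h)$ has $Y=0$. So the claim follows from Theorem~\ref{thmrigid}.

(iii) Otherwise $\|\fL(|\psi\ra\la\psi|)\|_1\le1+2C$ for all unit vectors with $|\psi\ra\la\psi|\in\T_0$. Decomposing the real and imaginary parts of $T\in\T_0$ spectrally, we get $\|\fL T\|_1\le2(1+2C)\|T\|_1$. This contradicts Theorem~\ref{thmrigid}.
\end{proof}

Thus the probabilistic interpretation discussed in~\cite[Appendix~B.2]{FK} is valid for mixtures of coherent states, but for a nonlinear dynamics it does not extend to all states.

\section{The Optimal Unitary Approximation} \label{secopt}
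\subsection{The Fidelity and its Optimal Value}
From now on~$\Phi$ is symplectic, and we write $\D(z)=\D(D\Phi(z))$. Multiplying the Lagrangian by~$\lambda^{-2}$ does not change the critical measures, but it multiplies all surface layer integrals by~$\lambda^{-2}$. Consequently, the jet~$z$ is now represented by~$P_{z/\lambda}$. The \emph{mean-field limit} $\lambda\to0$ is the limit of large particle numbers at a fixed nonlinear dynamics.

\begin{Def}
The \textbf{fidelity} of a bounded operator~$\Lambda$ on~$\T$ at $z\in U$ is
\[ F_\lambda(\Lambda,z)=\re\,\tr\big(P_{\Phi(z)/\lambda}\,\Lambda P_{z/\lambda}\big)\,. \]
For $K\subset U$ we set
\[ F_\lambda(K)=\sup_{\|\Lambda\|\le1}\,\inf_{z\in K}F_\lambda(\Lambda,z)\,, \]
and we define $F^\un_\lambda(K)\le F_\lambda(K)$ by admitting only conjugations by unitary operators.
\end{Def}
The condition $\|\Lambda\|\le1$ holds for all positive trace-preserving maps, in particular for all quantum channels. For conjugation by a unitary operator~$V$ we write $F_\lambda(V,z)$. In this case the error in~\eqref{Ldef} has trace norm $2\sqrt{1-F_\lambda(V,z)}$. We call a set \emph{finite-dimensional} if its linear span has finite dimension.

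\begin{Thm} \label{thmmain} \textbf{(optimal unitary dynamics)}
Let $\Phi:U\to\h$ be symplectic.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]
\item Let $z_0\in U$ and $c>\D(z_0)$. Every neighborhood of~$z_0$ contains a finite-dimensional compact set~$K$ with $\limsup_{\lambda\to0}F_\lambda(K)\le c$.
\item Let $E\subset\h$ be a finite-dimensional complex subspace and $K\subset U\cap E$ compact. There are unitary operators~$V_\lambda$ on~$\Fock$ such that, uniformly in $z\in K$,
\[ \lim_{\lambda\to0}F_\lambda(V_\lambda,z)=\D_E(D\Phi(z))\ge\D(z)\,. \]
\end{enumerate}
Consequently, with~$K$ ranging over the finite-dimensional compact subsets of~$U$,
\beq \label{main}
\inf_K\,\liminf_{\lambda\to0}F^\un_\lambda(K)=\inf_K\,\limsup_{\lambda\to0}F_\lambda(K)=\inf_{z\in U}\D(z)\,.
\eeq
If $\dim\h<\infty$ and a compact set $K\subset U$ is the closure of its interior, then $F_\lambda^\un(K)$ and $F_\lambda(K)$ both converge to $\min_K\D$.
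\end{Thm}
The last two assertions follow at once from~(i) and~(ii), which are proved in the next two subsections. For connected~$U$, the value~\eqref{main} is one only if~$\Phi$ is a unitary operator plus a constant. Indeed, in this case the functions $z\mapsto D\Phi(z)u$ are holomorphic and of constant norm, and hence constant.

\subsection{An Upper Bound for All Linear Evolutions}
Since we do not assume positivity, the duality methods for quantum channels are not available. Instead, we write a Gaussian ensemble of pairs of coherent states as an ensemble of pairs whose second member is a mixed state of small operator norm.

\begin{Lemma} \label{lemmagauss}
Let $r_1,\ldots,r_n>0$ and $c>\prod_j(\cosh r_j)^{-1}$. There is a Gaussian probability measure~$\gamma$ on~$\C^n$ such that every bounded operator~$\Lambda$ on the trace class of~$\Fock(\C^n)$ satisfies
\[ \Big|\int\tr\big(P_{R_ru}\,\Lambda P_u\big)\,d\gamma(u)\Big|\le c\,\|\Lambda\|\,. \]
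\end{Lemma}
\begin{proof}
We begin with $n=1$. For $v_1,v_2>0$ with $v_1v_2\ge1$, let~$G_v$ be the Gaussian density operator with
\[ \tr\big(W(\xi_1+i\xi_2)\,G_v\big)=\exp\big(-\tfrac12v_1\xi_2^2-\tfrac12v_2\xi_1^2\big)\,. \]
It is unitarily equivalent to the thermal state with mean particle number $(\sqrt{v_1v_2}-1)/2$, so that $\|G_v\|=2/(1+\sqrt{v_1v_2})$. We set $G_v(u)=W(u)G_vW(u)^*$. Let $\gamma_{s_1,s_2}$ be the centered Gaussian measure for which $\re u$ and $\im u$ are independent with variances~$s_1/4$ and~$s_2/4$. With $\kappa_1=e^r$, $\kappa_2=e^{-r}$ and $s>e^r$, we put
\[ v_j=\frac1{\kappa_j}\,,\qquad s_j=s+1-v_j\,,\qquad M_j=\frac{\kappa_js}{s_j}\,,\qquad w_j=1+\frac{\kappa_j^2\,s\,(1-v_j)}{s_j}\,. \]
As $s\to\infty$, we have $w_j\to\kappa_j(2\cosh r-1)$. Thus~$G_w$ is a density operator for large~$s$, and
\beq \label{Gnorm}
\lim_{s\to\infty}\|G_w\|=\frac{1}{\cosh r}\,.
\eeq
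Setting $Mu=M_1\re u+iM_2\im u$, we claim that
\beq \label{ensemble}
\int P_u\otimes P_{R_ru}\;d\gamma_{s,s}(u)=\int G_v(u)\otimes G_w(Mu)\;d\gamma_{s_1,s_2}(u)\,.
\eeq
Indeed, the traces of the two sides against $W(\xi)\otimes W(\eta)$ are centered Gaussians in~$(\xi,\eta)$. By~\eqref{char}, they agree because
\[ \begin{pmatrix}1+s&\kappa_js\\ \kappa_js&1+\kappa_j^2s\end{pmatrix}
=\begin{pmatrix}v_j+s_j&M_js_j\\ M_js_j&w_j+M_j^2s_j\end{pmatrix}\qquad\text{for }j=1,2\,. \]
These traces determine a trace class operator, which proves~\eqref{ensemble}.

For general~$n$ we take the tensor product of the identities~\eqref{ensemble}, and we let~$\gamma$ be the product of the measures~$\gamma_{s,s}$. If~$p$ is a projection of finite rank, the bilinear form $(T,T')\mapsto\tr\big(pT'p\,\Lambda(pTp)\big)$ is a bounded linear functional of $T\otimes T'$. We apply it to both sides of the identity and let $p\uparrow1$. By dominated convergence, the integral in the lemma equals an average of numbers $\tr(T'\Lambda T)$, where~$T$ is a density operator and~$\|T'\|$ is the product of the~$n$ norms~$\|G_w\|$. By~\eqref{Gnorm}, this product is less than~$c$ for large~$s$.
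\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}~{\rm(i)}]
We may assume that $c<1$. Set $R=D\Phi(z_0)$ and fix~$c'$ with $\D(R)<c'<c$. We choose~$r$ by Lemma~\ref{lemmanormal} and then~$\gamma$ by Lemma~\ref{lemmagauss}, both for the constant~$c'$. Next we choose~$\varepsilon$ with $\varepsilon\int\|u\|\,d\gamma\le c-c'$, together with the corresponding isometries $\iota,\iota'$. For small $\eta>0$, the set
\[ K=\{z_0+\iota u:\|u\|\le\eta\} \]
lies in the given neighborhood and in~$U$.

Let $\|\Lambda\|\le1$, and set $S=W(z_0/\lambda)\Gamma(\iota)$ and $S'=W(\Phi(z_0)/\lambda)\Gamma(\iota')$. Then $\Lambda'T=S'^*\Lambda(STS^*)S'$ defines a contraction on the trace class of~$\Fock(\C^n)$. For $\|u\|\le\eta/\lambda$, we evaluate the fidelity at $z=z_0+\lambda\iota u$ and use~\eqref{char}. This gives
\beq \label{local}
\inf_{z\in K}F_\lambda(\Lambda,z)\le\re\,\tr\big(P_{R_ru}\,\Lambda'P_u\big)+e_\lambda(u)\,,
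\eeq
where
\[ e_\lambda(u)=\min\Big\{1,\Big\|\frac{\Phi(z_0+\lambda\iota u)-\Phi(z_0)}{\lambda}-\iota'R_ru\Big\|\Big\}\,. \]
For $\|u\|>\eta/\lambda$, the inequality~\eqref{local} holds trivially with $e_\lambda(u)=2$. The function~$e_\lambda$ is independent of~$\Lambda$, so integration yields $F_\lambda(K)\le c'+\int e_\lambda\,d\gamma$. Finally, $\lim_{\lambda\to0}e_\lambda(u)\le\varepsilon\|u\|$ for every~$u$. Dominated convergence concludes the proof.
\end{proof}

\begin{Corollary} \label{corfixed}
If~$U$ is connected and~$\Phi$ is not a unitary operator plus a constant, then $F_\lambda(U)<1$ for every $\lambda>0$.
\end{Corollary}
\begin{proof}
Since~$\T$ is the dual of the compact operators, the contractions on~$\T$ form a compact set for pointwise weak* convergence. If $F_\lambda(U)=1$, a cluster point~$\Lambda$ of a maximizing sequence has fidelity one at every~$z$. As $\|\Lambda P_{z/\lambda}\|_1\le1$, the singular value decomposition shows that $\Lambda P_{z/\lambda}=P_{\Phi(z)/\lambda}$. This contradicts Theorem~\ref{thmcriteria}~(ii), applied to $z\mapsto\Phi(\lambda z)/\lambda$.
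\end{proof}

\subsection{Construction of the Unitary Evolution}
We now construct vectors which have asymptotically the same scalar products as the incoming coherent states and which are centered at the outgoing jets. The unitary operator will map the first family approximately to the second.

\begin{proof}[Proof of Theorem~\ref{thmmain}~{\rm(ii)}]
Let $n=\dim E$ and $R_z=D\Phi(z)$. We cover~$K$ by a finite union~$\mathcal{O}$ of open balls in $U\cap E$, and we let $L\subset\mathcal{O}$ be a compact neighborhood of~$K$ in~$E$.

\emph{Step 1: The profiles.} For $z\in\mathcal{O}$ we set
\[ \phi_z=\D_E(R_z)^{-\frac12}\,\Pi_E(R_z)\,\Omega\,. \]
These unit vectors depend continuously on~$z$. By~\eqref{vN},
\beq \label{profile}
|\la\Omega|\phi_z\ra|^2=\D_E(R_z)\,,\qquad\la\phi_z|W(R_zu)\phi_z\ra=e^{-\|u\|^2/2}\quad\text{for }u\in E\,.
\eeq
There are constants $C,c>0$ such that
\beq \label{decay}
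|\la\phi_z|W(\xi)\phi_{z'}\ra|\le C\,e^{-c\|\xi\|^2}\qquad\text{for all }z,z'\in L,\ \xi\in\h\,.
\eeq
To see this, we insert~\eqref{Pi}. The resulting integrand over $(u,u')\in E^2$ has modulus $\exp(-\frac12(\|u\|^2+\|u'\|^2+\|\zeta\|^2))$, where $\zeta=\xi+R_{z'}u'-R_zu$. Since~$\|R_z\|$ is bounded on~$L$, we have $\|\xi\|^2\le C(\|u\|^2+\|u'\|^2+\|\zeta\|^2)$, and~\eqref{decay} follows.

\emph{Step 2: The phases.} Consider on~$\mathcal{O}$ the continuous one-form
\[ \alpha_z(u)=\sigma(z,u)-\sigma(\Phi(z),R_zu)\,. \]
Mollifying~$\Phi$, one sees that $d\alpha=2\sigma-2\Phi^*\sigma=0$ in the sense of distributions. Thus~$\alpha$ has local $C^1$-primitives. As~$\mathcal{O}$ is a finite union of convex open sets, the group $H_1(\mathcal{O},\Z)$ is finitely generated. Let $\beta_1,\ldots,\beta_k$ be smooth closed one-forms dual to a basis of its free part. We choose $c_j(\lambda)\in[0,2\pi)$ such that $\lambda^{-2}\alpha-\sum_jc_j(\lambda)\beta_j$ has periods in~$2\pi\Z$. Exponentiating $i$ times its line integrals gives a continuous function $g_\lambda:\mathcal{O}\to S^1$.

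Along the segment~$z_t$ from~$z$ to $z'=z+v$, we have
\[ \int\alpha=\sigma(z,z')-\sigma\big(\Phi(z),\Phi(z')\big)-\int_0^1\sigma\big(\Phi(z_t)-\Phi(z),R_{z_t}v\big)\,dt\,. \]
The last integrand is $\sigma\big(tR_zv+o(\|v\|),R_zv+o(\|v\|)\big)=o(\|v\|^2)$, uniformly in $z\in L$. The integrals of the~$\beta_j$ are $O(\|v\|)$. Therefore, by~\eqref{weyl}, the unit vectors
\[ \psi_\lambda(z)=g_\lambda(z)\,W\big(\Phi(z)/\lambda\big)\,\phi_z \]
satisfy
\beq \label{micro}
\psi_\lambda(z+\lambda u)=e^{i\sigma(z,u)/\lambda}\,g_\lambda(z)\,W\big(\Phi(z)/\lambda\big)\,W(R_zu)\,\phi_z+o(1)\,,
\eeq
uniformly for $z\in L$ and bounded $u\in E$.

\emph{Step 3: Comparison of the scalar products.} For $z,z'\in L$ let
\[ \Delta_\lambda(z,z')=\la\psi_\lambda(z)|\psi_\lambda(z')\ra-\la\Omega_{z/\lambda}|\Omega_{z'/\lambda}\ra\,. \]
For $z'=z+\lambda u$, the last scalar product equals $e^{i\sigma(z,u)/\lambda-\|u\|^2/2}$. By~\eqref{profile} and~\eqref{micro}, $\Delta_\lambda(z,z+\lambda u)$ thus tends to zero, uniformly for bounded~$u$. Being an injective $C^1$-immersion, $\Phi$ satisfies $\|\Phi(z)-\Phi(z')\|\ge c\|z-z'\|$ on~$L$. So~\eqref{decay} gives $|\Delta_\lambda(z,z+\lambda u)|\le Ce^{-c\|u\|^2}$, with new constants. With the measure $d\nu=(\pi\lambda^2)^{-n}dz$ on~$E$, we conclude that
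\[ \varepsilon_\lambda:=\sup_{z\in L}\int_L|\Delta_\lambda(z,z')|\,d\nu(z')\longrightarrow0\,. \]
We define Hilbert--Schmidt operators $\A,\A_0:L^2(L,\nu)\to\Fock$ by
\[ \A f=\int_Lf(z)\,\psi_\lambda(z)\,d\nu(z)\,,\qquad\A_0f=\int_Lf(z)\,\Omega_{z/\lambda}\,d\nu(z)\,. \]
Schur's test gives $\|\A^*\A-\A_0^*\A_0\|\le\varepsilon_\lambda$. Moreover, $\|\A_0\|\le1$, because $\int_EP_{z/\lambda}\,d\nu$ is the projection onto~$\Fock(E)$.

\emph{Step 4: The unitary operator.} Let~$p$ be the spectral projection of $\A_0^*\A_0$ for $[\frac12,1]$, which has finite rank. On the image of~$\A_0p$, the formula $T\A_0pf=\A pf$ defines an operator with $\|T^*T-1\|\le2\varepsilon_\lambda$. For small~$\lambda$, the isometry~$T|T|^{-1}$ differs from~$T$ by at most~$2\varepsilon_\lambda$. Its domain is finite-dimensional, so it extends to a unitary operator~$V_\lambda$ on~$\Fock$.

Let~$z$ vary in a compact subset of the interior of~$L$, and set $f_z=\A_0^*\Omega_{z/\lambda}$. Then $|f_z|\le1$ pointwise, $\|f_z\|\le1$, and
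\[ \la\Omega_{z/\lambda}|\A_0f_z\ra=\int_Le^{-\|z-z'\|^2/\lambda^2}\,d\nu(z')\longrightarrow1\,. \]
Hence $\A_0f_z=\Omega_{z/\lambda}+o(1)$ and $\|(1-p)f_z\|^2\le2(\|f_z\|^2-\|\A_0f_z\|^2)\to0$. Expanding the squares, we also find that
\[ \|\A f_z-\psi_\lambda(z)\|^2\le\|\A_0f_z-\Omega_{z/\lambda}\|^2+3\varepsilon_\lambda\,. \]
Altogether, uniformly in~$z$,
\beq \label{Vlam}
V_\lambda\Omega_{z/\lambda}=V_\lambda\A_0pf_z+o(1)=\A f_z+o(1)=\psi_\lambda(z)+o(1)\,.
\eeq
The claim now follows from~\eqref{profile} and Lemma~\ref{lemmadet}.
\end{proof}

\subsection{Almost-Complex Structures}
In~\cite[Sections~6.4--6.6]{FK} the complex structure is allowed to depend on the base point. We now determine what this freedom achieves, assuming that $\dim\h<\infty$. Every $R\in\Sp(\h)$ is then implemented by a unique unitary operator~$\scrU(R)$ with
\[ \scrU(R)\,W(u)\,\scrU(R)^*=W(Ru)\,,\qquad\la\Omega|\scrU(R)\Omega\ra>0\,. \]
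The vector $\scrU(R)\Omega$ is the normalization of $\Pi_\h(R)\Omega$, and so it is continuous in~$R$.

Let~$J_\tin$ and~$J_\tout$ be continuous almost-complex structures on~$U$ and~$\Phi(U)$, compatible with~$\sigma$. Each of them has the form $J=S\,i\,S^{-1}$, with a unique positive $S\in\Sp(\h)$ depending continuously on the base point. The coherent state at~$z$ \emph{adapted} to~$J$ is $W(z/\lambda)\,\scrU(S(z))\,\Omega$.

\begin{Corollary} \label{corJ}
Let $\dim\h<\infty$, and let the compact set $K\subset U$ be the closure of its interior. If the fidelity is formed with the adapted coherent states, then $F^\un_\lambda(K)$ and $F_\lambda(K)$ both converge to
\[ \min_{z\in K}\,\D\big(S_\tout(\Phi(z))^{-1}\,D\Phi(z)\,S_\tin(z)\big)\,. \]
The limit is one if and only if $D\Phi\,J_\tin=J_\tout\,D\Phi$ on~$K$.
\end{Corollary}
\begin{proof}
For the upper bound we repeat the proof of Theorem~\ref{thmmain}~(i) at an interior point~$z_0$. With $S_0=S_\tin(z_0)$ and $S_1=S_\tout(\Phi(z_0))$, we take $R=S_1^{-1}D\Phi(z_0)S_0$ and $z=z_0+\lambda S_0\iota u$. In the two isometries we insert~$\scrU(S_0)$ and~$\scrU(S_1)$, respectively, after the Weyl operator. Freezing the complex structures at~$z_0$ and~$\Phi(z_0)$ adds to~$e_\lambda(u)$ a bounded term which tends to zero pointwise.

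For the lower bound we take $E=\h$, so that $\phi_z=\scrU(R_z)\Omega$. By~\eqref{micro} and~\eqref{Vlam}, the relation
\[ V_\lambda\,W(z/\lambda)\,\xi=g_\lambda(z)\,W\big(\Phi(z)/\lambda\big)\,\scrU(R_z)\,\xi+o(1) \]
holds uniformly in $z\in K$ for each $\xi=\Omega_u$. By density and unitarity, it holds uniformly for~$\xi$ in any compact subset of~$\Fock$. We insert $\xi=\scrU(S_\tin(z))\Omega$ and apply Lemma~\ref{lemmadet}. The last assertion holds because $\D(R)=1$ exactly when~$R$ is complex-linear.
\end{proof}
The canonical almost-complex structure of~\cite[Section~6.5]{FK} is compatible with the linearized evolution by construction. Whenever it exists and is continuous, it therefore yields an asymptotically exact unitary dynamics, even if the integrability condition of~\cite[Proposition~6.7]{FK} fails.

\section{Comparison with the Holomorphic Approximation} \label{sechol}
\subsection{The Optimal Hamiltonian}
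We return to arbitrary~$\h$ and consider a real polynomial
\[ h=\sum_{m=2}^dh_m\,,\qquad h_m(z)=\sum_{p+q=m}\la z^{\otimes q}\,|\,h_{qp}\,z^{\otimes p}\ra\,, \]
with bounded operators~$h_{qp}$ from the $p$-particle to the $q$-particle space. We define $\partial_{\bar z}h$ by $Dh(z)u=2\re\la u|\partial_{\bar z}h(z)\ra$, and we let~$\Phi_t$ be the symplectic flow of $i\dot z=\partial_{\bar z}h(z)$.

The Wick quantization~$\hat h$ replaces~$z$ by annihilation and~$\bar z$ by creation operators, in normal order. We use the following standard facts (see~\cite[Section~2]{AN}). The operator~$\hat h$ is symmetric on the space~$\Fock^\infty$ of vectors in the domain of all powers of~$N$. It changes the particle number by at most~$d$, and $\|\hat h\xi\|\le C\max\|h_{qp}\|\,\|(N+1)^{d/2}\xi\|$. The Weyl operators preserve~$\Fock^\infty$, and $W(w)^*\,\hat h\,W(w)$ is the Wick quantization of $h(w+\,.\,)$. Along a $C^1$-curve~$w$,
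\beq \label{dW}
i\partial_tW(w)=W(w)\,\big(a^\dagger(i\dot w)+a(i\dot w)-\sigma(w,\dot w)\big)\qquad\text{on }\Fock^\infty\,.
\eeq

Let $H_\lambda=\sum_m\lambda^{m-2}\hat h_m$, and let~$p_M$ be the spectral projection of~$N$ for $[0,M]$. We denote by~$\tilde H_\lambda$ either any self-adjoint extension of~$H_\lambda$, or the bounded self-adjoint operator $p_MH_\lambda p_M$ with $M=\lambda^{-4}$. The second choice is always available.

\begin{Thm} \label{thmhepp}
Let~$U$ be an open set of initial data whose solutions exist on $[0,t]$ and remain in one bounded set. Then, for $\Phi=\Phi_t$ and $\lambda\le1$,
\[ \sup_{z\in U}\big|F_\lambda(e^{-it\tilde H_\lambda},z)-\D(z)\big|\le C\lambda\,. \]
In particular, $F^\un_\lambda(U)$ and $F_\lambda(U)$ both converge to $\inf_U\D$.
\end{Thm}
\begin{proof}
The last assertion follows from the estimate and Theorem~\ref{thmmain}~(i). For the estimate we follow Hepp~\cite{hepp}. All constants are uniform in $z\in U$ and $s\in[0,t]$. Let $z_s=\Phi_s(z)$, let~$q_s$ be the quadratic term in the Taylor expansion of~$h$ at~$z_s$, and set $Q_s=\hat q_s$.

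We first solve $i\dot\phi_s=Q_s\phi_s$ with $\phi_0=\Omega$. The number estimate for~$Q_s$ gives
\[ \big|\la\xi|[Q_s,(N+1)^k]\,\xi\ra\big|\le C_k\,\la\xi|(N+1)^k\xi\ra\,. \]
By Gronwall's inequality, the solutions~$\phi^M$ with the bounded generators $p_MQ_sp_M$ are bounded in each norm $\|(N+1)^k\,.\,\|$, uniformly in~$M$. For $M'>M$ we have $\|(p_{M'}-p_M)Q_s\phi^M_s\|\le C/M$, and hence $\|\phi^{M'}_s-\phi^M_s\|\le C/M$. By interpolation, the~$\phi^M$ converge in all these norms to a solution~$\phi$, which obeys the same bounds.

The vector $u_s=D\Phi_s(z)u$ solves $i\dot u_s=\partial_{\bar u}q_s(u_s)$, so that $\sigma(u_s,\dot u_s)=-q_s(u_s)$. Thus the bracket in~\eqref{dW}, taken for $w=u_s$, equals $W(u_s)^*Q_sW(u_s)-Q_s$. It follows that $\la\phi_s|W(u_s)\phi_s\ra$ is constant in~$s$. By Lemma~\ref{lemmadet},
\beq \label{overlap}
|\la\Omega|\phi_t\ra|^2=\D(z)\,.
\eeq

Next, the Taylor expansion of~$h$ gives
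\[ W(z_s/\lambda)^*H_\lambda W(z_s/\lambda)=\frac{h(z_s)}{\lambda^2}+\frac{a^\dagger(i\dot z_s)+a(i\dot z_s)}{\lambda}+Q_s+\lambda\mathcal{R}\,, \]
where $\|\mathcal{R}\xi\|\le C\|(N+1)^{d/2}\xi\|$. We set $\Psi_s=e^{i\vartheta(s)}W(z_s/\lambda)\phi_s$, with $\vartheta(0)=0$ and $\dot\vartheta=-\lambda^{-2}(h(z_s)+\sigma(z_s,\dot z_s))$. Then~\eqref{dW} shows that $\|(i\partial_s-H_\lambda)\Psi_s\|\le C\lambda$. The same bound holds for~$\tilde H_\lambda$. This is clear for an extension. For the truncated operator, the bounds $\|(N+1)^k\Psi_s\|\le C_k\lambda^{-2k}$ show that the truncation at $M=\lambda^{-4}$ changes $H_\lambda\Psi_s$ by less than any power of~$\lambda$. Integrating the derivative of $e^{is\tilde H_\lambda}\Psi_s$, we obtain
\beq \label{heppest}
\big\|e^{-it\tilde H_\lambda}\,\Omega_{z/\lambda}-e^{i\vartheta(t)}\,W(z_t/\lambda)\,\phi_t\big\|\le C\lambda\,.
\eeq
Together with~\eqref{overlap}, this proves the estimate.
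\end{proof}

\subsection{The Hamiltonian of the Holomorphic Approximation}
For a dynamics $\dot z=X(z)$, the Hamiltonian in~\cite[Section~8.2]{FK} is the Wick quantization of
\[ i\,\big(\la z|X(z)\ra+f(z)\big)\,, \]
where~$f$ is the flux term. We keep all orders of this expression. Conservation of the norm fixes $\re f=-\re\la z|X\ra$, whereas $\im f$ does not affect~$\fL$. If~$f$ is taken to be real, like the inner flux itself, then for $X=-i\partial_{\bar z}h$ the symbol is
\beq \label{kdef}
k(z)=-\im\la z|X(z)\ra=\frac12\,Dh(z)\,z=\sum_m\frac m2\,h_m(z)\,.
\eeq

\begin{Prp} \label{prphol}
Assume that~$h$ is not quadratic. For every~$z$ in an open dense subset of~$\h$ and all sufficiently small $t>0$, the evolution generated by~\eqref{kdef} has a fidelity with respect to~$\Phi_t$ which tends to zero as $\lambda\to0$.
\end{Prp}
\begin{proof}
The polynomial $k-h$ is not constant, so its gradient is non-zero on an open dense set. For~$z$ in this set and small $t>0$, the flow of~$k$ carries~$z$ to a point $z'\ne\Phi_t(z)$. By~\eqref{heppest}, applied to~$k$, the fidelity equals $|\la\Omega_{(\Phi_t(z)-z')/\lambda}|\phi_t\ra|^2+O(\lambda)$, where~$\phi_t$ does not depend on~$\lambda$. It remains to note that~$\Omega_w$ tends weakly to zero as $\|w\|\to\infty$.
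\end{proof}
The remedy is to choose $\im f=k-h$. This leaves~$\fL$ unchanged, and by Theorem~\ref{thmhepp} it makes the holomorphic approximation optimal. As an illustration, take $\h=\C$ and $h=\frac12|z|^4$. Then $\Phi_t(z)=e^{-it|z|^2}z$, and the inner flux vanishes. The symbol~\eqref{kdef} is $k=2h$, so its flow runs at twice the correct speed. The Hamiltonian $\frac{\lambda^2}{2}a^\dagger a^\dagger aa$ has the limiting fidelity $(1+t^2\varrho^4)^{-1/2}$ on the disc $|z|<\varrho$, and no linear contraction does better.

\appendix
\section{A Counterexample in Infinite Dimensions} \label{appcounter}
One might hope that Theorem~\ref{thmmain}~(ii) extends to all compact sets. We now show that this fails, even for smooth maps and for positive maps in place of unitary conjugations. The idea of placing bump functions at exponentially many separated points comes from Nemirovski's lower bounds for the estimation of smooth functionals (see~\cite[Section~7]{KZ}).

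\begin{Prp} \label{prpcounter}
Let $\dim\h=\infty$ and $\delta>0$. There are a symplectic $C^\infty$-diffeomorphism~$\Phi$ of~$\h$ with $\D(z)\ge1-\delta$ for all~$z$, and a compact set~$K$, such that
\[ \lim_{\lambda\to0}\;\sup_\Lambda\;\inf_{z\in K}F_\lambda(\Lambda,z)=0\,, \]
where~$\Lambda$ ranges over the positive trace-preserving maps on~$\T$.
\end{Prp}
\begin{proof}
Fix a unit vector~$e$ and a small $\varepsilon>0$. For $m\ge1$ and $l=1,\ldots,m$ we set
\[ \varrho_m=4^{-m}\,,\qquad\theta_{m,l}=\varepsilon\,4^{-m^2}\,\frac lm\,,\qquad\zeta_{m,l}=\frac{\varrho_m}{5}\,e^{i\theta_{m,l}}\,e\,. \]
On $\Fock=\Fock(\C e)\otimes\Fock(e^\perp)$ we consider the projections $Q^\lambda_{m,l}=P_{\zeta_{m,l}/\lambda}\otimes1$. For fixed~$m$ they become orthogonal as $\lambda\to0$. So there is a strictly decreasing null sequence~$(\lambda_m)$ with $\sum_lQ^\lambda_{m,l}\le2$ for all $\lambda\le\lambda_m$.

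\emph{The test points.} Fix~$m$ and an $n$-dimensional complex subspace $E\subset e^\perp$. Let $c_1,\ldots,c_M$ be a maximal $\varrho_m$-separated subset of the sphere of radius~$\varrho_m$ in~$E$. A cap of angular radius~$\pi/3$ has normalized measure at most~$e^{-n/4}$, so that $M\ge e^{n/4}$. We set $z_j=c_j+\varrho_me/5$ and $T_j=P_{z_j/\lambda_{m+1}}$. The mean particle number of~$T_j$ does not depend on~$n$ or~$j$. By Markov's inequality, there is thus an integer~$k$, independent of~$n$, such that the projection~$p$ onto the vectors in $\Fock(E\oplus\C e)$ with at most~$k$ particles satisfies $\|T_j-pT_jp\|_1\le1/m$. Its rank is at most $(n+2)^k$.

We choose labels $l_j\in\{1,\ldots,m\}$ independently and uniformly, and we set
\[ X_l=\frac1M\sum_{j=1}^M\Big(\delta_{l_j,l}-\frac1m\Big)\,pT_jp\,. \]
The squared Hilbert--Schmidt norm of~$X_l$ has expectation at most~$1/M$. Hence the expectation of $\sum_l\|X_l\|_1$ is at most $m\,(n+2)^{k/2}e^{-n/8}$. We fix~$n$ and the labels such that $\sum_l\|X_l\|_1\le1/m$. Let~$K$ consist of the origin and the points~$z_j$ for all~$m$. This set is compact.

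\emph{The map.} Let~$\chi$ be smooth, with $\chi=1$ on $(-\infty,\frac1{25}]$ and $\chi=0$ on $[\frac1{16},\infty)$. The balls of radius~$\varrho_m/3$ around the points~$c_j$ are pairwise disjoint, also for different~$m$. We let~$\Phi$ be the identity outside these balls, and inside them we set
\[ \Phi(c_j+y)=c_j+e^{i\tau(\|y\|^2)}\,y\,,\qquad\tau(s)=\theta_{m,l_j}\,\chi(s/\varrho_m^2)\,. \]
This is the time-one flow of a function of~$\|y\|^2$. It is therefore symplectic, and its inverse is obtained by changing the sign of~$\tau$. On the balls belonging to~$m$, the derivatives of $\Phi-\mathrm{id}$ of order~$s$ are $O(4^{-m^2}\varrho_m^{1-s})$. Hence~$\Phi$ and its inverse are smooth, also at the origin. The antilinear part of~$D\Phi$ is $u\mapsto ie^{i\tau}\tau'\,\la u|y\ra\,y$. It has complex rank at most one and norm $|\tau'|\,\|y\|^2\le C\varepsilon$. Thus $\D\ge1-\delta$ for small~$\varepsilon$.

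\emph{The fidelity.} Let $\lambda_{m+1}\le\lambda\le\lambda_m$, and let~$\Lambda$ be positive and trace-preserving. Composing~$\Lambda$ with the attenuator for the factor $\lambda_{m+1}/\lambda$ gives a positive trace-preserving map~$\Lambda'$ with $\Lambda'T_j=\Lambda P_{z_j/\lambda}$. The operators $A_l=\Lambda'^*Q^\lambda_{m,l}$ satisfy $0\le A_l\le1$ and $\sum_lA_l\le2$. Since $\Phi(z_j)=c_j+\zeta_{m,l_j}$, we have $P_{\Phi(z_j)/\lambda}\le Q^\lambda_{m,l_j}$. Consequently,
\begin{align*}
\min_jF_\lambda(\Lambda,z_j)&\le\frac1M\sum_j\tr(A_{l_j}T_j)\\
&\le\frac1m+\sum_l\tr(A_lX_l)+\frac1{mM}\sum_{j,l}\tr(A_l\,pT_jp)\le\frac4m\,.
\end{align*}
As $\lambda\to0$ we have $m\to\infty$, which proves the claim.
\end{proof}

\end{document}
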